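\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Khr}{\widetilde{\mathrm{Kh}}}
\newcommand{\BN}{\mathcal C}
\newcommand{\KT}{\mathit{KT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Genus two mutation changes the rank\\ of Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two knots are constructed which differ by a single genus two mutation and whose rational Khovanov homologies, reduced or unreduced, have different total dimension.
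This answers a question of Moore and Starkston.
The difference can be made arbitrarily large.
The same pair shows that Rasmussen's invariant, which is preserved by Conway mutation, is not preserved by genus two mutation.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The rank of Khovanov homology}

Let $K\subset S^3$ be a knot and $\Sigma$ a closed surface of genus two in its complement.
Cutting $S^3$ along $\Sigma$ and regluing by the hyperelliptic involution produces $S^3$ again, and the image of $K$ is called a \textit{genus two mutant} of $K$.
Every Conway mutation of a knot is a composition of at most two such operations.
Genus two mutants are hard to tell apart: they have the same simplicial volume~\cite{ruberman}, and the same Alexander polynomial, signature and colored Jones polynomials~\cite{dgst}.

Dunfield--Garoufalidis--Shumakovitch--Thistlethwaite~\cite{dgst} found genus two mutants whose Khovanov homologies differ as bigraded groups.
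Moore--Starkston~\cite{ms} gave an infinite family of such pairs.
In each of their pairs the total dimension is the same and only the gradings change, and they raised the question of whether the rank of Khovanov homology is always invariant under genus two mutation.
Our first main result is that it is not (Theorem~\ref{thm_rank} in the main text).
We write $\Kh$ for unreduced and $\Khr$ for reduced Khovanov homology.

\begin{theorem}
\label{thm1_intro}
There are knots $J$ and $J'$, related by a single genus two mutation, such that
\begin{align*}
\dim\Khr(J;\QQ)&\equiv 3, & \dim\Kh(J;\QQ)&\equiv 0 \pmod 4,\\
\dim\Khr(J';\QQ)&\equiv 1, & \dim\Kh(J';\QQ)&\equiv 2 \pmod 4.
\end{align*}
Moreover, one genus two mutation can change both dimensions by an arbitrarily large amount, and a sequence of genus two mutations can change them by an arbitrarily large factor.
\end{theorem}

\subsubsection{Construction of the knots.}
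The Conway knot $C$ and the Kinoshita--Terasaka knot $\KT$ are mutants of unknotting number one, and they have the same Khovanov homology.
A construction of Piccirillo~\cite{pic} assigns to a knot $K$ with an unknotting crossing a second knot $K^*$ with the same $0$-trace.
We take $J=C^*$, the knot with which Piccirillo proved that $C$ is not slice, and $J'=\KT^*$.
The exterior of $K^*$ is the complement of a curve in the $0$-surgery on $K$, and we show that this curve can be moved into a small ball around the unknotting crossing.
The mutation from $C$ to $\KT$ takes place away from that ball, so it passes to $J$ and $J'$.

\subsubsection{Relation to work on Conway mutation.}
Conway mutation of knots preserves Khovanov homology over $\FF_2$, by work of Bloom~\cite{bloom} and Wehrli~\cite{wehrli}.
Kotelskiy--Watson--Zibrowius~\cite{kwz26} recently proved that it preserves reduced Khovanov homology over every field.
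Theorem~\ref{thm1_intro} shows that \textit{their result does not extend to genus two mutation, even if all gradings are forgotten}.
Additional structure on Khovanov homology, namely Sano's operator~\cite{sano}, does distinguish some Conway mutants.
Whether the unreduced rational Khovanov homology groups of a knot are invariant under Conway mutation is a separate question, which we do not decide.

\subsection{Rasmussen's invariant}

Rasmussen's concordance invariant $s$~\cite{ras} is preserved by Conway mutation~\cite{kwz19}.
Our second main result is the following (Theorem~\ref{thm_s} in the main text).

\begin{theorem}
\label{thm2_intro}
Piccirillo's knot $J$, which has $s(J)=2$, is a genus two mutant of the smoothly slice knot $J'$.
In particular, $s$ is not invariant under genus two mutation.
\end{theorem}

\subsubsection{From gradings to dimensions.}
The invariant $s$ records the grading of one generator, so a change in $s$ need not by itself change the dimension.
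What connects the two theorems is that \textit{every knot of the form $K^*$ is obtained from the Hopf link by attaching one band}.
For any such knot $L$ we prove
\[
\dim\Khr(L;\QQ)\equiv 1+s(L)\pmod 4,
\]
see Proposition~\ref{prop_congruence}.
Thus we never compute the Khovanov homology of $J'$.
The only computer calculation on which we rely is the one behind the published equality $s(J)=2$.

\subsubsection{Origin of the methods.}
Bounding torsion in Khovanov-type homology by composing a saddle with its reverse goes back to Alishahi~\cite{alishahi} and Sarkar~\cite{sarkar}.
The rank of Khovanov homology modulo $4$ was studied in connection with concordance in~\cite{dghmw}.
Presenting a knot as a Hopf link with a band is the starting point of the annulus twist construction of Abe--Jong--Omae--Takeuchi~\cite{ajot}.
Tagami~\cite{tagami} compares that construction with Piccirillo's and with the dualizable patterns of Gompf--Miyazaki~\cite{gm}.
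We give direct proofs of the facts of this kind that we need.

\subsection{Outline}

In Section~\ref{sec_kh} we prove the congruence for the dimension.
Section~\ref{sec_trace} recalls the construction of $K^*$ and describes this knot in two ways, by a band and by a local curve.
In Section~\ref{sec_mut} we show that the construction is compatible with mutation and deduce the two main theorems.

\section{Khovanov homology of band sums of the Hopf link}
\label{sec_kh}

In this section we express the dimension of Khovanov homology modulo $4$ in terms of $s$, for a special class of knots.
Subsection~\ref{subsec_bn} collects standard facts about the Bar-Natan complex, Subsection~\ref{subsec_torsion} bounds its torsion, and Subsection~\ref{subsec_cong} derives the congruence.
We fix a field $\kk$ throughout.

\subsection{The Bar-Natan complex}
\label{subsec_bn}

Consider the Frobenius algebra $\kk[H,X]/(X^2-HX)$ over $\kk[H]$, with $H$ and $X$ of quantum degree $-2$ and comultiplication
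\[
\Delta(1)=1\otimes X+X\otimes 1-H\,1\otimes 1,\qquad \Delta(X)=X\otimes X.
\]
Applying it to the cube of resolutions of a link diagram gives a bigraded complex of free $\kk[H]$-modules~\cite{bn}.
A point $p$ of the diagram defines a chain map $X_p$, which multiplies by $X$ on the circle through $p$.
For a link $L$ with base point $*$, the \textbf{reduced Bar-Natan complex} $\BN(L)$ is obtained by setting $X_*=0$, with gradings normalized so that the unknot has its generator in bidegree $(0,0)$.
Its homotopy type is an invariant of the based link, and the homology of $\BN(L)/H$ is $\Khr(L;\kk)$.

For $m\geq 1$ let $E_m$ be the two-term complex $\kk[H]\xrightarrow{H^m}\kk[H]$.
Its second generator lies in bidegree $(1,2m)$ relative to the first.
For a knot $L$ there is a homotopy equivalence
\begin{equation}
\label{eq_decomp}
\BN(L)\simeq\kk[H]\oplus E_{m_1}\oplus\cdots\oplus E_{m_n},
\end{equation}
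where the $E_{m_i}$ are suitably shifted and the first summand is generated in bidegree $(0,s_\kk(L))$.
The even integer $s_\kk(L)$ is Rasmussen's invariant over $\kk$, with $s=s_\QQ$.
It is additive under connected sum and vanishes on smoothly slice knots.
See~\cite{ras,mtv,kwz19} for these facts.

\begin{df}
A knot $L$ has \textbf{short torsion} over $\kk$ if all $m_i$ in~\eqref{eq_decomp} equal $1$.
Equivalently, $H$ annihilates the torsion submodule of the homology of $\BN(L)$.
\end{df}

\begin{lemma}
\label{lem_short}
Let $L$ and $L'$ be knots with short torsion.
\begin{enumerate}
\item The knot $L\#L'$ has short torsion, and
\[
\dim\Khr(L\#L';\kk)=\dim\Khr(L;\kk)\cdot\dim\Khr(L';\kk).
\]
\item If $\mathrm{char}(\kk)\neq 2$, then $\dim\Kh(L;\kk)=\dim\Khr(L;\kk)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking the connected sum at the base points gives $\BN(L\#L')=\BN(L)\otimes_{\kk[H]}\BN(L')$.
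The first claim follows, since $E_1\otimes E_1$ is a direct sum of two shifted copies of $E_1$.

For the second we use a known change of variables, see~\cite{ilm}.
In the unreduced Khovanov complex let $x$ be the variable of the based circle, so $x^2=0$.
For a circle with variable $y$ put $X=y-x$.
Then $X^2=-2xX$, the based circle has $X=0$, and
\[
y\otimes 1+1\otimes y=X\otimes 1+1\otimes X+2x.
\]
Hence the unreduced complex is $\BN(L)\otimes_{\kk[H]}\kk[x]/(x^2)$, where $H$ acts as $-2x$.
As $2\neq 0$ in $\kk$, each of the $n+1$ summands in~\eqref{eq_decomp} contributes $2$ to the dimension of its homology.
On the other hand $\dim\Khr(L;\kk)=2n+1$.
\end{proof}

\subsection{Torsion}
\label{subsec_torsion}

\begin{df}
A knot is a \textbf{Hopf band sum} if it is obtained from a Hopf link by surgery along one embedded band which joins the two components.
The band may be knotted, twisted, and linked with the Hopf link in any way.
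\end{df}

\begin{lemma}
\label{lem_torsion}
A Hopf band sum has short torsion over every field.
\end{lemma}

\begin{proof}
We first record a local formula.
Suppose a saddle joins two arcs of a resolution, and $p,p'$ are points on these two arcs.
The saddle map followed by the reverse saddle map is then
\begin{equation}
\label{eq_saddle}
X_p+X_{p'}-H.
\end{equation}
Indeed, writing $m$ for the product, $m\Delta$ is multiplication by $2X-H$, and $\Delta m$ is multiplication by $X\otimes 1+1\otimes X-H$.
In particular, if $p,p'$ lie on one strand, on opposite sides of a crossing, then the reverse saddle at that crossing (with the usual signs) is a null-homotopy of~\eqref{eq_saddle}.
So $X_p$ is homotopic to $X_{p'}$ whenever one passes an even number of crossings on the way from $p$ to $p'$.

Now let $L$ be a Hopf band sum.
Choose a diagram of $L$ in which a small planar saddle produces a diagram of a Hopf link $L_0$.
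Let $p,p'$ be points on the two arcs at this saddle, and use $p$ as the base point.
The saddle and its reverse give $\kk[H]$-linear chain maps
\[
f:\BN(L)\to\BN(L_0),\qquad g:\BN(L_0)\to\BN(L),
\]
and $gf=X_p+X_{p'}-H$ by~\eqref{eq_saddle}.

Orient $L$.
The saddle splits $L$ into two components, so the two arcs are oppositely oriented.
Thus the region containing the saddle lies to the left of both arcs or to the right of both.
In a checkerboard coloring, the color to the left of $L$ changes at each crossing, so one passes an even number of crossings from $p$ to $p'$.
Hence $X_{p'}\simeq X_p=0$ and $gf\simeq -H$.

The reduced Khovanov homology of $L_0$ has two generators, whose homological degrees differ by $2$.
A minimal model of $\BN(L_0)$ therefore has zero differential, and the homology of $\BN(L_0)$ is free over $\kk[H]$.
If $z$ is a torsion class in the homology of $\BN(L)$, it follows that $f_*z=0$, and so $Hz=-g_*f_*z=0$.
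\end{proof}

\subsection{A congruence for the dimension}
\label{subsec_cong}

\begin{prop}
\label{prop_congruence}
If $L$ has short torsion, in particular if $L$ is a Hopf band sum, then
\[
\dim\Khr(L;\kk)\equiv 1+s_\kk(L)\pmod 4.
\]
If moreover $\mathrm{char}(\kk)\neq 2$, then $\dim\Kh(L;\kk)\equiv 2+s_\kk(L)\pmod 4$.
\end{prop}

\begin{proof}
Let $(h_i,j_i)$ be the bidegree of the first generator of the $i$-th copy of $E_1$ in~\eqref{eq_decomp}.
The graded Euler characteristic of $\Khr(L;\kk)$ is the Jones polynomial, so
\[
V_L(q^2)=q^{s_\kk(L)}+(1-q^2)\sum_{i=1}^n(-1)^{h_i}q^{j_i}.
\]
For every knot $V_L'(1)=0$~\cite{jones}.
Differentiating at $q=1$ gives
\[
s_\kk(L)=2\sum_{i=1}^n(-1)^{h_i}\equiv 2n\pmod 4.
\]
Since $\dim\Khr(L;\kk)=2n+1$, this is the first claim.
The second follows from Lemma~\ref{lem_short}.
\end{proof}

\begin{ex}
The trefoils and the figure eight knot are Hopf band sums.
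The trefoils have $s=\pm 2$ and $\dim\Khr=3$, while the figure eight knot has $s=0$ and $\dim\Khr=5$.
\end{ex}

\section{Knots with the same trace}
\label{sec_trace}

In Subsection~\ref{subsec_constr} we recall Piccirillo's construction of $K^*$ and show that $K^*$ is always a Hopf band sum.
Subsection~\ref{subsec_slice} states what we need about sliceness.
In Subsection~\ref{subsec_local} we describe the exterior of $K^*$ by a curve near the unknotting crossing.

We write $\nu K$ for a tubular neighborhood of $K$ and $S^3_0(K)$ for the $0$-surgery on $K$.
The \textit{trace} $X(K)$ is the result of attaching a $0$-framed $2$-handle to $B^4$ along $K$.

\subsection{The construction}
\label{subsec_constr}

Let $D$ be a diagram of a knot $K$ and $c$ a crossing of sign $\varepsilon$ such that changing $c$ gives a diagram $D'$ of the unknot.
The writhes satisfy $w(D)=w(D')+2\varepsilon$.
Let $N$ be a small ball around $c$, and label the two strands of $K$ in $N$ as $K_1$ and $K_2$.
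Everything below holds for either labeling.

Take the blackboard push-off of $K$ and insert $-w(D')$ full twists about $K$ outside $N$.
Its strands in $N$ are denoted $R_1$ and $R_2$.
Now change the two crossings of $R_1$ with $K_2$ and $R_2$, and call the resulting curve $R$.
It has diagram $D'$, so it is an unknot.

Seen from $R$, the link $K\cup R$ looks as follows.
By our choice of twisting, $K$ agrees with a Seifert longitude $\lambda\subset\partial\nu R$, except that $K_1$ passes on the other side of the pair $K_2,R_2$.
In other words,
\begin{equation}
\label{eq_band}
K=\lambda\,\#_b\,\mu,
\end{equation}
where $\mu$ is a meridian of $R$ which encircles $\nu R$ at $R_2$, and $b$ is a short band in the exterior of $R$.

Let $Y$ be the result of $0$-surgery on both components of $K\cup R$.
Let $G$ be a meridian of $R$, chosen so small that it bounds a disk disjoint from $K$.

\begin{df}
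The knot $K^*$ is the image of $G$ in $Y$.
\end{df}

\begin{prop}
\label{prop_hopf}
The knot $K$ is isotopic to $S^1\times\{\mathrm{pt}\}$ in $S^3_0(R)=S^1\times S^2$.
The manifold $Y$ is $S^3$, and $K^*$ is a Hopf band sum.
\end{prop}

\begin{proof}
Surgery on $R$ replaces $\nu R$ by a solid torus with meridian $\lambda$.
Let $G_0$ be its core.
Then $G$ is isotopic to $G_0$ in the complement of $K$.
Since $R$ is an unknot, $\mu$ is isotopic to the core of the solid torus $S^3\setminus\nu R$.
Hence $\mu\cup G_0$ is the product link $S^1\times\{\text{two points}\}$ in $S^1\times S^2$.

By~\eqref{eq_band}, $K$ is the band sum of $\mu$ with a meridian of $G_0$.
Extend the core of $b$ radially to an arc $a$ from $\mu$ to $G_0$.
Then $K\cup G_0$ is obtained from $\mu\cup G_0$ by inserting a clasp between the two components, inside a regular neighborhood of $a$.
As described, the clasp sits at the $G_0$-end of $a$.
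Sliding it along $a$ to the other end is an ambient isotopy which takes $K$ to $\mu$ and takes $G_0$ to a band sum
\[
G_1=G_0\,\#_{b'}\,m,
\]
where $m$ is a meridian of $\mu$ and the band $b'$ follows $a$.
This proves the first claim.
It also identifies $(Y,K^*)$ with the image of $G_1$ under an integral surgery on $\mu$.

The exterior $W$ of a thin neighborhood of $\mu$ in $S^1\times S^2$ is a solid torus with core $G_0$, and $m$ is parallel in $W\setminus G_0$ to the meridian of $W$.
An integral surgery slope meets this meridian once.
So $Y$ is $S^3$, with $W$ as an unknotted solid torus, and $G_0\cup m$ is a Hopf link in $Y$.
The knot $K^*=G_1$ is a band sum of its components.
\end{proof}

\subsection{Sliceness}
\label{subsec_slice}

The next proposition is due to Piccirillo.
We include the short proof, since it shows that $K^*$ is the knot constructed in~\cite[Section 2]{pic}.

\begin{prop}[\cite{pic}]
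\label{prop_trace}
The traces $X(K)$ and $X(K^*)$ are diffeomorphic.
Hence $K$ is smoothly slice if and only if $K^*$ is.
\end{prop}

\begin{proof}
Let $Z$ be the $4$-manifold given by the dotted circle $R$ and $0$-framed $2$-handles along $K$ and $G$.
Sliding $K$ over $G$ changes a crossing between $K$ and $R$ and preserves the framed knot type of $K$.
After separating $K$ from $R\cup G$ in this way, we cancel $R$ against $G$ and find $Z\cong X(K)$.

By Proposition~\ref{prop_hopf}, the handle along $K$ also cancels $R$.
The result is a $4$-ball with boundary $Y$, to which the remaining handle is attached along $K^*$.
Its framing is $0$ because the intersection form of $Z$ vanishes.
Thus $Z\cong X(K^*)$.
The last claim follows from the trace embedding lemma: a knot is smoothly slice if and only if its trace embeds smoothly in $S^4$, see~\cite{pic}.
\end{proof}

In~\cite{pic} the handle along $K$ is slid over $R$ before the second cancellation, to make that cancellation visible in a diagram.
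Such slides do not change the pair $(Y,K^*)$.
The construction is applied there to an unknotting crossing of the usual diagram of the Conway knot, with the following outcome.

\begin{theorem}[Piccirillo~\cite{pic}]
\label{thm_pic}
The usual eleven-crossing diagram of the Conway knot $C$ has an unknotting crossing $c$, with a labeling of its strands, for which $s(C^*)=2$.
\end{theorem}

The knot $C^*$ is denoted $K'$ in~\cite{pic}.

\subsection{A local description of the exterior}
\label{subsec_local}

The curve $R$ follows $K$ through the whole diagram, so it meets every Conway sphere of $K$.
After surgery on $K$ this can be avoided.

\begin{prop}
\label{prop_local}
There is a knot $\eta\subset N\setminus\nu K$, depending only on the labeled crossing $(N,K_1,K_2)$ and its sign $\varepsilon$, such that the exterior of $K^*$ is orientation-preservingly diffeomorphic to the exterior of $\eta$ in $S^3_0(K)$.
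\end{prop}

\begin{proof}
Since $K^*$ is isotopic to the core of the surgery on $R$, its exterior is the exterior of $R$ in $S^3_0(K)$.
It suffices to isotope $R$ to a suitable $\eta$ in $S^3_0(K)$.

A Seifert longitude $\ell\subset\partial\nu K$ is the blackboard push-off with
\[
-w(D)=-w(D')-2\varepsilon
\]
full twists inserted.
Place $-w(D')$ of these where we placed them for $R$, and the other $-2\varepsilon$ on the strand $K_1$ in $N$.
Then $R$ and $\ell$ coincide except along $K_1$.
So we may write
\[
R=r\cup\rho,\qquad \ell=r\cup\rho',
\]
where $r$ is a long arc on $\partial\nu K$ and $\rho,\rho'$ are arcs in $N$.
The arc $\rho'$ follows $K_1$ on $\partial\nu K$ and winds $-2\varepsilon$ times around it.
The arc $\rho$ leaves $\partial\nu K$, passes the tube around $K_2$ on the side opposite to $K_1$, and returns.
Its interior is disjoint from $\nu K$.
Neither arc depends on the part of $D$ outside $N$.

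In $S^3_0(K)$ the longitude $\ell$ bounds a meridian disk of the surgery solid torus, and this disk meets $R$ exactly in $r$.
Pushing $r$ across the disk is an isotopy from $R$ to $\rho'\cup\rho$.
Let $\eta$ be the result of pushing this curve slightly off $\partial\nu K$.
\end{proof}

\section{Mutation}
\label{sec_mut}

Subsection~\ref{subsec_tubing} recalls how a Conway sphere gives rise to genus two surfaces, and checks that the resulting mutations commute with $0$-surgery.
Subsection~\ref{subsec_transfer} transfers such a mutation from $K$ to $K^*$.
The main theorems are proved in Subsection~\ref{subsec_proofs}.

\subsection{From Conway spheres to genus two surfaces}
\label{subsec_tubing}

\begin{df}
Let $M=M_1\cup_\Sigma M_2$ be an oriented $3$-manifold split along a closed surface of genus two, and let $\tau$ be the hyperelliptic involution of $\Sigma$.
The \textbf{genus two mutant} of $M$ along $\Sigma$ is $M^\tau=M_1\cup_\tau M_2$.
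A link in $M\setminus\Sigma$ has an image in $M^\tau$, called its genus two mutant.
\end{df}

The involution $\tau$ is unique up to isotopy and acts as $-1$ on $H_1(\Sigma)$.
If $M=S^3$, then $M^\tau\cong S^3$~\cite{ruberman,dgst}.

Let $S$ be a Conway sphere for a knot $K$, that is, a sphere meeting $K$ transversely in four points.
Let $B_1$ and $B_2$ be the balls which it bounds.
A Conway mutation reglues these balls by one of the three rotations of $S$ through the angle $\pi$ which permute the four points without fixing any.
Write $K^\iota$ for the knot obtained using the rotation $\iota$.
For $i=1,2$ let $\iota_i$ be the rotation which exchanges the two ends of each string of $K\cap B_i$.
Then $\iota_1\neq\iota_2$, because $K$ is connected.

The first part of the next lemma is Ruberman's tubing construction~\cite{ruberman}.

\begin{lemma}
\label{lem_tubing}
Let $\eta$ be a knot disjoint from $S\cup\nu K$, let $i\in\{1,2\}$, and let $\Sigma$ be the boundary of the exterior of $K\cap B_i$ in $B_i$.
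Genus two mutation along $\Sigma$ turns $(S^3,K,\eta)$ into $(S^3,K^{\iota_i},\eta)$, and turns $(S^3_0(K),\eta)$ into $(S^3_0(K^{\iota_i}),\eta)$.
\end{lemma}

Here the surgery is performed in a smaller neighborhood of $K$, so that $\Sigma$ is a surface in $S^3_0(K)$.

\begin{proof}
The set $\nu K\cap B_i$ consists of two tubes, and $\iota_i$ exchanges the two end disks of each.
Choose coordinates $D^2\times[-1,1]$ on each tube, with $D^2$ the unit disk in the complex plane, in which $\iota_i(z,1)=(\bar z,-1)$.
Then $\iota_i$ extends over the tubes by $(z,t)\mapsto(\bar z,-t)$, and the extension preserves $K$.
The induced involution of $\Sigma$ preserves orientation and has six fixed points, two on $S$ and two on each tube.
So it is the hyperelliptic involution.
Since it extends over the tubes, regluing the exterior of $K\cap B_i$ by it has the same effect as regluing all of $B_i$ by $\iota_i$.
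This is the first claim.

For the second claim we must check that the Seifert longitude is unchanged.
Write the exterior of the smaller neighborhood of $K$ as $E=A\cup_\Sigma A'$, where $A'$ contains $\partial E$.
By the Mayer--Vietoris sequence, the kernel of $H_1(A')\to H_1(E)$ is the image of $\ker(H_1(\Sigma)\to H_1(A))$.
The latter subgroup is preserved by $\tau_*=-1$.
So the same slope on $\partial E$ is null-homologous in $E$ and in $E^\tau$.
\end{proof}

\subsection{Transfer of the mutation}
\label{subsec_transfer}

Suppose now that $S$ is visible in the diagram $D$, meaning that it is given by a circle meeting $D$ in four points.
Let $c$ be an unknotting crossing of $D$, and choose $N$ disjoint from $S$.
A mutation can be carried out by rotating either side of the circle.
We rotate the side which does not contain $c$.
Then $c$, with the labeling of its strands, is also a crossing of the resulting diagram of $K^\iota$.

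\begin{prop}
\label{prop_transfer}
Let $\iota\in\{\iota_1,\iota_2\}$.
Then $c$ is an unknotting crossing for $K^\iota$, and $(K^\iota)^*$ is obtained from $K^*$ by a single genus two mutation.
\end{prop}

\begin{proof}
Changing $c$ in $K^\iota$ gives a Conway mutant of the unknot.
Conway mutants have homeomorphic branched double covers~\cite{viro}, and only the unknot has branched double cover $S^3$~\cite{waldhausen}.
So $c$ is an unknotting crossing for $K^\iota$.

The mutation does not change the way in which the rotated tangle pairs the four points of $K\cap S$.
Hence the two strings of the other tangle can keep their orientations, and $c$ has the same sign in both diagrams.
Proposition~\ref{prop_local} therefore gives the \textit{same} curve $\eta\subset N$ for $K$ and for $K^\iota$.

By Lemma~\ref{lem_tubing}, the exterior of $\eta$ in $S^3_0(K^\iota)$ is the mutant of the exterior of $\eta$ in $S^3_0(K)$ along a genus two surface $\Sigma$.
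These two manifolds are the exteriors of $(K^\iota)^*$ and $K^*$.
We may thus regard $\Sigma$ as a surface in $S^3\setminus K^*$.
Mutation along it produces a knot in $S^3$ whose exterior is orientation-preservingly homeomorphic to that of $(K^\iota)^*$.
By the theorem of Gordon--Luecke~\cite{gl}, this knot is $(K^\iota)^*$.
\end{proof}

\subsection{Proofs of the main theorems}
\label{subsec_proofs}

The usual diagram of $C$ has a visible Conway sphere along which some rotation $\iota$ produces $\KT$.
The tangle on one side of it is a sum of two rational tangles, namely twist regions with two and three crossings.
Such a sum is invariant, up to isotopy, under the rotation $\iota_0$ about the axis running through both summands.
As $C\neq\KT$, we have $\iota\neq\iota_0$, and both $\iota$ and $\iota\iota_0$ produce $\KT$.
There are only three rotations, so one of these two belongs to $\{\iota_1,\iota_2\}$.
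We use that one to obtain our diagram of $\KT$.

Let $c$ be the labeled crossing of Theorem~\ref{thm_pic}, and use it in both diagrams to define
\[
J:=C^*,\qquad J':=\KT^*.
\]

\begin{theorem}
\label{thm_s}
The knots $J$ and $J'$ are related by a single genus two mutation.
The knot $J'$ is smoothly slice, while $s(J)=2$.
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop_transfer}.
The Kinoshita--Terasaka knot is ribbon, being a symmetric union~\cite{kt}, so $J'$ is slice by Proposition~\ref{prop_trace}.
The last statement is Theorem~\ref{thm_pic}.
\end{proof}

\begin{theorem}
\label{thm_rank}
Let $\kk=\QQ$, or $\kk=\FF_p$ with $p$ outside a certain finite set of primes.
\begin{enumerate}
\item Modulo $4$, the dimensions of $\Khr(J;\kk)$ and $\Khr(J';\kk)$ are $3$ and $1$, and those of $\Kh(J;\kk)$ and $\Kh(J';\kk)$ are $0$ and $2$.
\item For every $n\geq 0$ there are knots related by a single genus two mutation for which $\dim\Khr$ and $\dim\Kh$ both differ by at least $2\cdot 9^n$.
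\item There is a constant $\alpha>1$ such that for every $n\geq 1$ there are knots related by $n$ genus two mutations for which $\dim\Khr$ and $\dim\Kh$ both differ by a factor of at least $\alpha^n/2$, and $s$ differs by $2n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both $J$ and $J'$ are Hopf band sums by Proposition~\ref{prop_hopf}.
By Theorem~\ref{thm_s} we have $s(J)=2$ and $s(J')=0$.
Proposition~\ref{prop_congruence} now gives (1) for $\kk=\QQ$.
Exclude the prime $2$ and the finitely many primes dividing the order of the torsion in the reduced or unreduced integral Khovanov homology of $J$ or $J'$.
For the remaining primes the dimensions over $\FF_p$ and over $\QQ$ agree, which completes the proof of (1).

Put $d=\dim\Khr(J;\kk)$ and $d'=\dim\Khr(J';\kk)$, so $|d-d'|\geq 2$.
A connected sum with $J$ can be formed inside a small ball disjoint from the mutation surface.
Hence $J\#L$ and $J'\#L$ are related by one genus two mutation, for any knot $L$ and suitable orientations.
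The orientations have no effect on the dimensions or on $s$.

For (2) let $L$ be a connected sum of $2n$ trefoils.
By Lemmas~\ref{lem_short} and~\ref{lem_torsion}, the reduced dimensions for $J\#L$ and $J'\#L$ are $9^nd$ and $9^nd'$, and the unreduced ones are $9^nd+1$ and $9^nd'+1$.

For (3) take the connected sum of $n$ copies of $J$ and mutate one summand at a time.
The reduced dimension changes from $d^n$ to $(d')^n$, the unreduced dimension from $d^n+1$ to $(d')^n+1$, and $s$ from $2n$ to $0$.
So we can take $\alpha=\max(d/d',d'/d)$.
\end{proof}

\begin{remark}
The argument does not say which of $d$ and $d'$ is larger.
It also leaves open the finitely many excluded characteristics, among them $2$.
Since $J'$ is slice, Proposition~\ref{prop_congruence} shows that the reduced dimensions for $J$ and $J'$ differ over any field $\kk$ with $s_\kk(J)=2$.
\end{remark}

\end{document}
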